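\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\qh}{\widehat{q}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill\rule[-2pt]{3pt}{6pt}\par\vskip3mm}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{Sigma Functions as Tau Functions\\ in Every Schubert Cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all points of the universal Grassmann manifold which are modules over
the affine ring of an $(n,s)$-curve, singular or not. They form one family for each
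$(n,s)$-core partition, and each family is an affine space with explicit coordinates.
Their tau functions are expressed by entire functions of $g$ variables whose Taylor
coefficients are polynomials in these coordinates. The largest core gives
Nakayashiki's formula for the sigma function. The empty core shows that $2g$ second
and third logarithmic derivatives of the sigma function uniformize the affine Jacobian
of every $(n,s)$-curve. For a general curve we also determine which Schur functions
occur as initial terms of the sigma function, and in which codimension.
\end{abstract}

\section{Introduction}
The subject of this paper is the relation between the sigma function of an
$(n,s)$-curve and the tau function of the KP-hierarchy. We extend it from the affine
ring of the curve to all modules of rank one over that ring, and thereby from the origin
of the Jacobian to all of its points.

Fix coprime integers $1<n<s$. The $(n,s)$-curve $X_\lambda$ is defined by
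\begin{equation}
f_\lambda(x,y)=y^n-x^s-\sum_{ni+sj<ns}\lambda_{ij}x^iy^j=0
\label{curve}
\end{equation}
and has arithmetic genus $g=(n-1)(s-1)/2$. Its sigma function $\sigma(u)$, due to
Buchstaber, Enolski and Leykin \cite{BEL1,BEL2}, is an entire function of $g$ variables.
Nakayashiki \cite{N2} regarded the affine ring $A$ of a non-singular $X_\lambda$ as a
point $U^A$ of Sato's universal Grassmann manifold (UGM) and proved
\begin{equation}
\tau(t;U^A)=\exp\Bigl(-\sum_{i\geq1}c_it_i+\frac12\qh(t)\Bigr)\sigma(Bt).
\label{old}
\end{equation}
Here the $c_i$, the quadratic form $\qh$ and the $g\times\infty$ matrix $B$ depend
polynomially on $\lambda$. It follows that $\sigma$ is a Schur function plus higher
terms with coefficients in $\Q[\lambda]$, as had been shown in \cite{N1} by other means.

Formula (\ref{old}) has since been carried over to telescopic curves \cite{AN}, used to
prove Hurwitz integrality \cite{O,A}, and studied for some singular curves
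\cite{BEN,ACL}. At other points $e$ of the Jacobian less is known.
For any compact Riemann surface the expansion at $e$ begins with the Schur function of a
partition read off from the corresponding line bundle, and for hyperelliptic curves
the possible partitions are known \cite{N3}. The higher coefficients are described in
\cite{EEG,EH} by Abelian functions, which are subject to many relations.

We prove that (\ref{old}) is one of finitely many formulas of the same kind, each
depending on \emph{independent} parameters. Let $\mu$ be an $(n,s)$-core, that is, a
partition without hooks of length $n$ or $s$, and let $\kappa(\mu)$ be its skew length.
We construct points $U_v$ of UGM and a polynomial map $v\mapsto\lambda(v)$, where $v$
runs over an affine space of dimension $ns-\kappa(\mu)$, such that
\begin{equation}
\tau(t;U_v)=\exp\Bigl(-\sum_{i\geq1}c_it_i+\frac12\qh(t)\Bigr)\sigma_\mu(Bt;v),
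\qquad \sigma_\mu(u;v)=s_\mu(u)+\cdots .
\label{new}
\end{equation}
The function $\sigma_\mu$ is entire and its Taylor coefficients are homogeneous elements of
$\Q[v]$. Up to trivial factors, every solution of the KP-hierarchy of the shape
(\ref{old}), for any $\lambda$, occurs exactly once in this list (Theorem \ref{main}).
For the largest core the parameters are the $\lambda_{ij}$ and (\ref{new}) is (\ref{old}).
On a non-singular curve the $\sigma_\mu$ are, up to exponential factors, the translates
$\sigma(u+e)$.

There are two consequences. In the introduction of \cite{N2} it is expected that, as in
the hyperelliptic case, the second and third logarithmic derivatives of $\sigma$
uniformize the affine Jacobians of all $(n,s)$-curves, including the singular ones.
We prove this with $2g$ functions and $g$ equations, and $2g$ cannot be lowered
(Theorem \ref{unif}). With $g(g+1)$ functions we obtain a closed embedding for every integral
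projective curve (Theorem \ref{allcurves}). Secondly, on a general
$(n,s)$-curve the initial terms of $\sigma$ are exactly the Schur functions of the
$(n,s)$-cores, and $s_\mu$ occurs in codimension $\kappa(\mu)$ (Theorem \ref{strata}).

The basis of the proofs is a normal form for the action of $y$ on a module, in which
the $\lambda_{ij}$ are replaced by a staircase-shaped $n\times s$ matrix $v$. To show
that every core occurs on a general curve we use a positivity argument in the Hilbert
scheme of points in the plane.

Finally we mention related works. The description of affine Jacobians by polynomial
matrices goes back to Jacobi, Mumford \cite{M} and Beauville \cite{Be2}; see also
\cite{D} for the stationary Gelfand--Dickey equations and \cite{IVY} for the most singular
hyperelliptic fiber. Models by $\wp$-functions for non-singular curves are found in
\cite{BEL1} (hyperelliptic), \cite{BEL3} (trigonal) and \cite{Ber} (from the Jacobi
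inversion problem on $(n,s)$-curves). Ben-Zvi and Biswas \cite{BZB} proved that the second
logarithmic derivatives of theta give a finite map for every smooth curve.
The compactified Jacobian of $y^n=x^s$ is paved by affine spaces of dimensions
$\kappa(\mu)$ \cite{LS,P,GM}; our cells are the opposite ones, taken in the whole family.
The plan of parametrizing a universal Brill--Noether locus by matrices and then proving
dominance was used by Larson and Vemulapalli \cite{LV} for splitting types on plane
curves. Our proof of dominance is different from theirs.

Sections 2 and 3 contain the preliminaries on curves, cores and UGM. The normal form is
given in section 4 and the main theorem in section 5. Uniformization is treated in
section 6, and the initial terms in section 7.

\section{$(n,s)$-Curves and $(n,s)$-Cores}
Let $H=n\Z_{\geq0}+s\Z_{\geq0}$ and let $W=\Z_{\geq0}\setminus H$ be the set of gaps.
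It has $g$ elements, the smallest is $1$ and the largest is $2g-1=ns-n-s$. An integer $k$
is in $H$ if and only if $2g-1-k$ is not. We call $ni+sj$ the weight of $x^iy^j$.
Distinct monomials of weight less than $ns$ have distinct weights, and their number is $N=ns-g$.

Throughout, $S$ is a non-zero commutative $\Q$-algebra, $V_S=S((z))$ and $V=V_\C$. An
element $z^{-m}(1+O(z))$ is called monic of order $m$. For $\lambda\in S^N$ we put
$x=z^{-n}$ and let $y$ be the unique solution of (\ref{curve}) which is monic of order
$s$. The affine ring $A_\lambda=S[x,y]\subset V_S$ has the monic basis $x^iy^j$, $j<n$,
whose orders fill $H$. For $\lambda\in\C^N$ the curve $X_\lambda$ is completed by one
smooth point $\infty$ with local coordinate $z$. It is integral, and we allow it to be
singular. We set
\[
\deg\lambda_{ij}=ns-ni-sj,\qquad \deg z=-1,\qquad \deg t_j=\deg u_j=-j,
\]
where $t=(t_1,t_2,\ldots)$ and $u=(u_w)_{w\in W}$.

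For non-singular $X_\lambda$ take the holomorphic one forms $du_w$, $w\in W$, and an
algebraic fundamental form $\widehat\omega$ as in \cite{N1,N2}, and write
\begin{gather*}
du_w=\sum_{j\geq1}b_{wj}z^{j-1}dz,\qquad
\log\Bigl(z^{1-g}\sqrt{du_{2g-1}/dz}\Bigr)=\sum_{i\geq1}\frac{c_i}{i}z^i,\\
\widehat\omega=\Bigl(\frac1{(z_1-z_2)^2}+\sum_{i,j\geq1}\qh_{ij}z_1^{i-1}z_2^{j-1}\Bigr)dz_1dz_2 .
\end{gather*}
Put $B=(b_{wj})$ and $\qh(t)=\sum\qh_{ij}t_it_j$. By \cite{N1,N2} the coefficients $b_{wj}$,
$c_i$, $\qh_{ij}$ are homogeneous elements of $\Q[\lambda]$ of degrees $j-w$, $i$, $i+j$.
So they make sense for every $\lambda\in S^N$. For all $a=\sum a_jz^j\in A_\lambda$ we have
\begin{gather}
b_{ww}=1,\qquad b_{wj}=0\ \ (j<w),\qquad \sum_{j\geq1}b_{wj}a_{-j}=0,\label{B}\\
\qh_{ij}=\qh_{ji},\qquad \sum_{i\geq1}a_{-i}\qh_{ij}=-ja_j\ \ (j\geq1).\label{Q}
\end{gather}
Indeed, on a non-singular curve the two sums are evaluated by the residue theorem for
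$a\,du_w$ and for $a(z_1)\widehat\omega$, the latter having poles at $\infty$ and at
$z_1=z_2$. These identities are polynomial in $\lambda$, so they hold in general.

To a partition $\mu$ we attach the set
\[
\Delta_\mu=\{\,i-1-\mu_i\mid i\geq1\,\}\subset\Z .
\]
The boxes of $\mu$ correspond to the pairs $m\in\Delta_\mu$, $m'\notin\Delta_\mu$ with $m<m'$, and $m'-m$ is the
hook length. Thus $\mu$ is an $(n,s)$-core if and only if $\Delta_\mu+H\subset\Delta_\mu$.
There are $\frac1{n+s}\binom{n+s}{n}$ such partitions \cite{An}. The partition of the gap
sequence, denoted by $\lambda(n,s)$ in \cite{N2} and by $\mu(n,s)$ here, is the core with
$\Delta_\mu=H-g$.

\begin{defn}
For an $(n,s)$-core $\mu$ and $\Delta=\Delta_\mu$ let
\begin{gather*}
\cA=\Delta\setminus(\Delta+n),\qquad \cB=\Delta\setminus(\Delta+s),\\
P_\mu=\{(a,b)\in\cA\times\cB\mid b<a+s\},\qquad \kappa(\mu)=ns-\sharp P_\mu .
\end{gather*}
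We put $R_\mu=\Q[v_{ab}\mid(a,b)\in P_\mu]$ with $\deg v_{ab}=a+s-b$.
\end{defn}

The sets $\cA$ and $\cB$ are systems of representatives modulo $n$ and $s$. Looking at
each class modulo $s$ one sees that
$\kappa(\mu)=\sum_{a\in\cA}\sharp\{m\notin\Delta\mid a<m<a+s\}$. This is the skew
length of \cite{AHJ}.

\vskip2mm\noindent
{\bf Example} For $(n,s)=(3,4)$ the cores are $\emptyset$, $(1)$, $(2)$, $(1,1)$, $(3,1,1)$.
Their skew lengths are $0,1,2,2,3$.

\section{KP-hierarchy and Universal Grassmann Manifold}
Let $UGM^\mu(S)$ be the set of $S$-submodules $U\subset V_S$ having a basis
$\{\varphi_m\}_{m\in\Delta_\mu}$ with $\varphi_m$ monic of order $m$. Any family of monic
elements of $U$ with these orders is then a basis. Sato's UGM is the disjoint
union of the Schubert cells $UGM^\mu(\C)$. (The vector $e_i$ of \cite{N2} is our $z^{i+1}$.)

For a partition $\nu$ let $\xi_\nu$ be the determinant of the matrix whose $(m',m)$ entry,
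for $m'\in\Delta_\nu$ and $m\in\Delta_\mu$, is the coefficient of $z^{-m'}$ in
$\varphi_m$. Rows and columns are in increasing order, and only the first $l$ of them are kept,
where $l$ is at least the number of parts of $\mu$ and of $\nu$. The value depends neither on
$l$ nor on the monic basis. We have $\xi_\mu=1$, and $\xi_\nu=0$ unless $\nu\supset\mu$. The tau
function is
\[
\tau(t;U)=\sum_\nu\xi_\nu s_\nu(t),
\]
where the Schur functions are normalized by $\sum_j s_{(j)}(t)k^j=\exp(\sum_j t_jk^j)$.

\begin{theorem}{\rm\cite{S}}\label{sato}
The non-zero solutions $\tau\in\C[[t]]$ of the bilinear equations of the KP-hierarchy are
the constant multiples of the $\tau(t;U)$, $U\in UGM$. The solution determines $U$.
\end{theorem}

\begin{theorem}{\rm\cite{N2}}\label{nak}
If $X_\lambda$ is non-singular, the tau function of $U^A=z^gA_\lambda$ is given by
{\rm(\ref{old})}, where $\sigma$ is the sigma function of $X_\lambda$.
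\end{theorem}

Multiplication of $U$ by an element of $1+zS[[z]]$ is called a gauge transformation.
For $a=\sum a_jz^j\in V_S$ put
\[
\partial_a=\sum_{j\geq1}a_{-j}\frac{\partial}{\partial t_j},\qquad
\widehat a=\partial_a+\sum_{j\geq1}ja_jt_j .
\]
The next lemma is well known; see for instance \cite{KS}.

\begin{lemma}\label{fock}
Let $U\in UGM^\mu(S)$ and $\tau=\tau(t;U)$.

\noindent(i) The tau function of $\exp(\sum_{j\geq1}\gamma_jz^j/j)\,U$ is $\exp(\sum\gamma_jt_j)\,\tau$.

\noindent(ii) $aU\subset U$ if and only if $\widehat a\tau\in S\tau$.

\noindent(iii) If $\mu=\emptyset$ and $\varepsilon^2=0$, then $(1+\varepsilon a)U$ is in
$UGM^\emptyset(S[\varepsilon])$ and its tau function is a constant multiple of
$(1+\varepsilon\widehat a)\tau$.
\end{lemma}
\pf Identify $s_\nu$ with the wedge product of the $z^{-m}$, $m\in\Delta_\nu$. Then $\tau$
is the wedge product of the $\varphi_m$. By the boson-fermion correspondence \cite{KR},
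multiplication by $z^j$, $j\neq0$, acts on wedge products as the derivation
$\widehat{z^j}$. Exponentiating gives (i).

Choose the basis so that $\varphi_m-z^{-m}$ contains only powers $z^{-m'}$ with
$m'\notin\Delta_\mu$. Write $a\varphi_m\equiv r_m$ modulo $U$, where $r_m$ contains only
such powers. Then $\widehat a\tau\equiv\sum_m\tau_m$ modulo $S\tau$, where $\tau_m$ is
the wedge product with $\varphi_m$ replaced by $r_m$. In $\sum\tau_m$ the coefficient of
$s_\mu$ is zero. If $\Delta_\nu$ is obtained from $\Delta_\mu$ by replacing $m$ by $m'$,
the coefficient of $s_\nu$ is, up to sign, that of $z^{-m'}$ in $r_m$. This proves (ii).
In (iii) the elements $\varphi_m+\varepsilon r_m$ form a monic basis, with wedge product
$\tau+\varepsilon\sum\tau_m$.
\qed

In the following proposition $W$ may be any finite set of positive integers.

\begin{prop}\label{factor}
Let $A\subset V_S$ be an $S$-subalgebra with a monic basis whose orders fill
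$\Z_{\geq0}\setminus W$, and let $B$, $\qh$ satisfy {\rm(\ref{B})}, {\rm(\ref{Q})} for all
$a\in A$. A point $U\in UGM^\mu(S)$ satisfies $AU\subset U$ if and only if
\begin{equation}
\tau(t;U)=\exp\Bigl(\sum_{k\notin W}\gamma_kt_k+\frac12\qh(t)\Bigr)F(Bt)
\label{fac}
\end{equation}
for some $\gamma_k\in S$ and $F\in S[[u]]$. They are uniquely determined.
\end{prop}
\pf Put $\tau'=e^{-\qh(t)/2}\tau(t;U)$. By (\ref{Q}),
$\widehat a\,\tau(t;U)=e^{\qh(t)/2}\partial_a\tau'$ for $a\in A$. For each positive
$k\notin W$ there is a unique $a^{(k)}\in A$ which is $z^{-k}$ plus a linear combination of the
$z^{-w}$, $w\in W$, $w<k$, plus $O(z)$. Together with $1$ these elements span $A$.
By (\ref{B}), the $u_w=(Bt)_w$ and the $t_k$, $k\notin W$, are new coordinates, related to
$t$ by a unitriangular transformation, and in these coordinates
$\partial_{a^{(k)}}=\partial/\partial t_k$. By Lemma \ref{fock} (ii), $AU\subset U$
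means that $\partial\tau'/\partial t_k=\gamma_k\tau'$ with $\gamma_k\in S$ for all
$k\notin W$. This is (\ref{fac}).
\qed

\section{Embedding of Modules to UGM}
If $U\in UGM^\mu(S)$ is stable under $A_\lambda$, then $\mu$ is an $(n,s)$-core. Fix such
a core, and put $\Delta=\Delta_\mu$ and $m_0=\min\Delta$. For $v\in S^{P_\mu}$ consider the equations
\begin{equation}
x\varphi_m=\varphi_{m+n}\quad(m\in\Delta),\qquad
y\varphi_a=\varphi_{a+s}+\sum_{b\in\cB,\ b<a+s}v_{ab}\varphi_b\quad(a\in\cA).
\label{normal}
\end{equation}
By the first equation the second can be written as
$y\varphi_a=\sum_{a'\in\cA}M_{aa'}(x)\varphi_{a'}$, with an $n\times n$ polynomial matrix $M(x)$.
The entry $M_{aa'}$ is homogeneous of degree $a+s-a'$ in $x$ and $v$, where $\deg x=n$.
At $v=0$ the matrix $M$ has the shape of an $n$-cycle, and the product of its non-zero entries is $x^s$.
Therefore
\begin{equation}
\det(y-M(x))=f_{\lambda(v)}(x,y),
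\label{det}
\end{equation}
where $\lambda_{ij}(v)\in R_\mu$ is homogeneous of degree $ns-ni-sj$.

\vskip2mm\noindent
{\bf Example} For $(n,s)=(2,3)$ and $\mu=\emptyset$,
\[
M(x)=\begin{pmatrix}v_{02}x+v_{00}&x+v_{01}\\ x^2+v_{12}x+v_{10}&v_{11}\end{pmatrix}.
\]

\begin{prop}\label{nf}
(i) For $v\in S^{P_\mu}$ and $x=z^{-n}$, the equations {\rm(\ref{normal})} have a unique
solution with $\varphi_m$ monic of order $m$, $y$ monic of order $s$ and
$\varphi_{m_0}=z^{-m_0}$. The span $U_v^0$ of the $\varphi_m$ is stable under $A_{\lambda(v)}$.

\noindent(ii) Let $\lambda\in S^N$ and let $U\in UGM^\mu(S)$ be stable under $A_\lambda$.
There is exactly one $v\in S^{P_\mu}$ such that $\lambda(v)=\lambda$ and $U$ is a gauge
transform of $U_v^0$.
\end{prop}
\pf (i) Write $\varphi_m=z^{-m}\psi_m$ and $y=z^{-s}\eta$. The first equation says that
$\psi_m$ depends only on $m$ modulo $n$. The second is
\begin{equation}
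\eta\psi_a=\psi_{a+s}+\sum_bv_{ab}z^{a+s-b}\psi_b .
\label{psi}
\end{equation}
Its coefficient of $z^k$, $k\geq1$, expresses $\eta_k+\psi_{a,k}-\psi_{a+s,k}$ by
coefficients of lower index. The sum over $a$ determines $\eta_k$. Since $s$ generates
$\Z/n\Z$ and $\psi_{m_0,k}=0$, all $\psi_{a,k}$ are then determined. By (\ref{det}), $y$
satisfies $f_{\lambda(v)}(x,y)=0$.

(ii) Take a monic basis of $U$ with $x\varphi_m=\varphi_{m+n}$, and write
\[
y\varphi_a=\varphi_{a+s}+\sum_{k\geq1}d_{a,k}\varphi_{a+s-k}\qquad(a\in\cA),
\]
where the sum is over $k$ with $a+s-k\in\Delta$. Put $\cA_k=\{a\in\cA\mid a-k\in\Delta\}$.
The basis satisfies (\ref{normal}) for some $v$ if and only if $d_{a,k}=0$ for all $k$
and all $a\in\cA_k$. We call it normal in this case.

Fix $k\geq1$ and consider a change of basis
\[
\varphi'_a=\varphi_a+\delta_a\varphi_{a-k}+(\hbox{terms of lower order}),\qquad
\varphi'_{m+n}=x\varphi'_m ,
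\]
where $\delta_a=0$ for $a\notin\cA_k$, and $\delta$ is regarded as a function on $\Z/n\Z$.
This leaves $d_{a,l}$ unchanged for $l<k$, and
\begin{equation}
d'_{a,k}=d_{a,k}+\delta_a-\delta_{a+s}.
\label{change}
\end{equation}
The map $a\mapsto a+s$ is an $n$-cycle on $\Z/n\Z$, and $m_0\notin\cA_k$. Hence the
equations $d'_{a,k}=0$, $a\in\cA_k$, have exactly one solution $\delta$. Since $\cA_k$ is
empty for large $k$, finitely many steps produce a normal basis. It is unique: if two
normal bases first differ at level $k$, then (\ref{change}) forces $\delta=0$, a contradiction.

A gauge transformation carries the normal basis to the normal basis and does not change
$v$. One of them makes $\varphi_{m_0}=z^{-m_0}$, and then $U=U_v^0$ by (i). Finally
$f_\lambda-f_{\lambda(v)}$ vanishes at $(x,y)$ and involves monomials of distinct weights,
so $\lambda=\lambda(v)$.
\qed

\section{Tau Functions in Terms of Sigma Functions}
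We write $s_\mu(u)$ for $s_\mu(t)$ with $t_w=u_w$ for $w\in W$. If $\mu$ is an
$(n,s)$-core the other variables do not appear, by Lemma \ref{fock} (ii) applied to the span
of the $z^{-m}$, $m\in\Delta_\mu$. The letters $C$ and $\ell$ stand for a non-zero
constant and a linear form, not always the same ones.

\begin{theorem}\label{main}
For each $(n,s)$-core $\mu$ there are a gauge transform $U_v$ of $U_v^0$, defined over $R_\mu$,
and a series $\sigma_\mu(u;v)\in R_\mu[[u]]$ with the following properties.

\vskip1mm\noindent(i) With $c_i$, $\qh$ and $B$ evaluated at $\lambda(v)$,
\[
\tau(t;U_v)=\exp\Bigl(-\sum_{i\geq1}c_it_i+\frac12\qh(t)\Bigr)\sigma_\mu(Bt;v).
\]
This function satisfies the $n$-reduced KP-hierarchy.

\vskip1mm\noindent(ii) $\sigma_\mu$ is entire on $\C^g\times\C^{P_\mu}$, and
\[
\sigma_\mu(u;v)=s_\mu(u)+\sum_\gamma a_\gamma(v)u^\gamma ,
\]
where $a_\gamma\in R_\mu$ is homogeneous of degree $\sum_ww\gamma_w-|\mu|>0$.

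\vskip1mm\noindent(iii) Let $\lambda\in\C^N$ be arbitrary and let $\tau\neq0$ be a solution of the
KP-hierarchy. The following are equivalent.

(a) $\tau=\exp(\ell(t)+\frac12\qh(t))F(Bt)$ for some $F\in\C[[u]]$.

(b) The point of UGM corresponding to $\tau$ is stable under $A_\lambda$.

(c) $\tau=Ce^{\ell(t)}\tau(t;U_v)$ for a core $\mu$ and a $v\in\C^{P_\mu}$ with $\lambda(v)=\lambda$.

\noindent The pair $(\mu,v)$ in (c) is unique.

\vskip1mm\noindent(iv) For $\mu=\mu(n,s)$ the map $v\mapsto\lambda(v)$ is a relabeling of the coordinates,
$U_v=U^A$, and $\sigma_\mu$ is the sigma function whenever $X_\lambda$ is non-singular.
\end{theorem}
\pf (i) Take $S=R_\mu$. By Lemma \ref{fock} (i) and Proposition \ref{factor} we can write
\[
e^{\sum c_it_i}\tau(t;U_v^0)=\exp\Bigl(\sum_{k\notin W}\gamma_kt_k+\frac12\qh(t)\Bigr)\sigma_\mu(Bt;v).
\]
This defines $\sigma_\mu$. Put $U_v=\exp(-\sum\gamma_kz^k/k)U_v^0$; then the formula holds.
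Since $z^{-nk}U_v\subset U_v$, the tau function is an eigenfunction of every
$\partial/\partial t_{nk}$, which is the $n$-reduction.

(ii) For $t$ supported on $W$ we have
\begin{equation}
\sigma_\mu(Bt;v)=\exp\Bigl(\sum c_it_i-\frac12\qh(t)\Bigr)\tau(t;U_v^0),
\label{restr}
\end{equation}
and $t\mapsto Bt$ is a homogeneous unitriangular change of $g$ variables over $R_\mu$.
By the recursion (\ref{psi}) the coefficient of $z^{-m'}$ in $\varphi_m$ is homogeneous of
degree $m-m'$. So $\xi_\nu$ has degree $|\nu|-|\mu|$ and $\sigma_\mu$ is homogeneous of degree
$-|\mu|$. At $v=0$ it equals $s_\mu(u)$. This gives the form of the expansion.

For the convergence, regard (\ref{psi}) as a system for $\eta$ and the $\psi_a$, with
$\psi_{m_0}=1$, depending on the parameters $v_{ab}z^{a+s-b}$. We saw that its
linearization at the origin is invertible. By the implicit function theorem, for $v$ in a
compact set there is $0<r<1$ such that all $\psi_a$ are holomorphic and $|\psi_a|\leq2$ on
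$|z|\leq r$. Multiply the $(m',m)$ entry of the matrix defining $\xi_\nu$ by $r^{m-m'}$. By Parseval's
identity the columns then have norm at most $2$. For $\nu\supset\mu$ the size of the matrix can be
taken to be at most $|\nu|$. Hadamard's inequality gives $|\xi_\nu|\leq(2/r)^{|\nu|}$. On the other hand,
for $\rho>0$, Cauchy's identity gives
\[
\sum_\nu\rho^{2|\nu|}|s_\nu(t)|^2=\exp\Bigl(\sum_jj\rho^{2j}|t_j|^2\Bigr).
\]
Take $\rho>2/r$. By the Cauchy--Schwarz inequality $\sum\xi_\nu s_\nu(t)$ converges locally
uniformly in $v$ and $(t_w)_{w\in W}$. Hence $\sigma_\mu$ is entire by (\ref{restr}).

(iii) Every linear form in $t$ is the sum of one in the $t_k$, $k\notin W$, and one in
$Bt$. So (a) and (b) are equivalent by Proposition \ref{factor}. The equivalence of (b)
and (c) and the uniqueness follow from Theorem \ref{sato}, Lemma \ref{fock} (i) and
Proposition \ref{nf}.

(iv) Here $\cA=\{sj-g\mid0\leq j<n\}$ and $\cB=\{ni-g\mid0\leq i<s\}$. The pair
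$(sj-g,ni-g)$ is in $P_\mu$ if and only if $ni+s(n-1-j)<ns$. With
$\varphi^{(j)}=\varphi_{sj-g}$ the equations (\ref{normal}) read
\[
y\varphi^{(j)}=\varphi^{(j+1)}+\sum_iv_{sj-g,\,ni-g}\,x^i\varphi^{(0)},\qquad
\varphi^{(n)}=x^s\varphi^{(0)},\qquad \varphi^{(0)}=z^g .
\]
Elimination gives $\lambda_{i,n-1-j}=v_{sj-g,\,ni-g}$ and $U_v^0=z^gA_\lambda$. By Theorem
\ref{nak} and the uniqueness in Proposition \ref{factor}, $\gamma_k=0$ and $\sigma_\mu=\sigma$ for
non-singular $X_\lambda$. Being polynomials, the $\gamma_k$ vanish identically.
\qed

From now on $\sigma(u)$ means $\sigma_{\mu(n,s)}(u;\lambda)$, also for singular $X_\lambda$.

\begin{cor}\label{transl}
For every core $\mu$, $v\in\C^{P_\mu}$ and $e\in\C^g$ there is a unique pair $(\mu',v')$ with
$\lambda(v')=\lambda(v)$ and
\[
\sigma_\mu(u+e;v)=Ce^{\ell(u)}\sigma_{\mu'}(u;v').
\]
In particular the expansion of $\sigma$ at any point is, up to an exponential factor, a
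specialization of one of the finitely many series $\sigma_{\mu'}$.
\end{cor}
\pf The function $e^{\qh(t)/2}\sigma_\mu(Bt;v)$ is entire in any finite set of the
variables and satisfies the Hirota equations of the KP-hierarchy. The same is true of its
translate by a vector $t^0$ supported on $W$ with $Bt^0=e$. Apply Theorem \ref{main} (iii) to
this translate.
\qed

\section{Uniformization of Affine Jacobians}
We begin with coordinates on the big cell. For $U\in UGM^\emptyset(S)$ put
\[
\pi_{ij}=\frac{\partial^2\log\tau}{\partial t_i\partial t_j}(0;U),\qquad
\pi'_{ij}=\frac{\partial^3\log\tau}{\partial t_1\partial t_i\partial t_j}(0;U).
\]
They are gauge invariant. Each gauge class has a unique member with $\varphi_0=1$, and this
member has a unique basis
\[
\varphi_b=z^{-b}+\sum_{a\geq0}\chi_{ab}z^{a+1}\quad(b\geq0),\qquad\chi_{a0}=0 .
\]
So the gauge classes are the $S$-points of the ring $\Q[\chi_{ab}\mid a\geq0,\ b\geq1]$, which is graded by
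$\deg\chi_{ab}=a+b+1$. We regard $\chi$ as the linear form on $\Q[\alpha,\beta]$ with
$\chi(\alpha^a\beta^b)=\chi_{ab}$, and put $[i]=(\alpha^i-\beta^i)/(\alpha-\beta)$.

We shall use twice that homogeneous elements of a positively graded polynomial ring
generate it freely if their linear parts form a basis of the linear forms.

\begin{lemma}\label{big}
Modulo terms of order at least two in the $\chi_{ab}$,
\begin{equation}
\pi_{ij}\equiv\chi\bigl((\alpha-\beta)[i][j]\bigr),\qquad
\pi'_{ij}\equiv\chi\bigl((\alpha-\beta)^2[i][j]\bigr).
\label{lin}
\end{equation}
The $\pi_{ij}$ and $\pi'_{ij}$ with $i\leq j$ freely generate $\Q[\chi_{ab}]$.
\end{lemma}
\pf To first order only hooks contribute to $\tau$. By the generating function of hook Schur
functions,
\[
\tau\equiv1+\sum_{a,b}(-1)^b\chi_{ab}\,s_{(a+1,1^b)}(t)
=1+\chi\Bigl(\frac{\exp\bigl(\sum_jt_j(\alpha^j-\beta^j)\bigr)-1}{\alpha-\beta}\Bigr).
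\]
This gives (\ref{lin}). Now $[i]$ is the complete symmetric polynomial of degree $i-1$. So
the $[i][j]$, $i\leq j$, form a basis of the symmetric polynomials in $\alpha,\beta$, and together with the
$(\alpha-\beta)[i][j]$ they form a basis of $\Q[\alpha,\beta]$. Since
$\Q[\alpha,\beta]=\Q[\alpha]\oplus(\alpha-\beta)\Q[\alpha,\beta]$ and $\chi$ vanishes on
$\Q[\alpha]$, the linear parts (\ref{lin}) form a basis.
\qed

Let now $X$ be any integral projective curve over $\C$ of arithmetic genus $g\geq1$, with a
smooth point $\infty$ and a local coordinate $z$ there. Let $A\subset V$ be the ring of
$X\setminus\{\infty\}$ and $W$ its set of gaps. The polar parts of elements of $A$ and the
$z^{-w}$ span complementary subspaces of $z^{-1}\C[z^{-1}]$. Hence a matrix $B$ with (\ref{B}) exists. A
symmetric $\qh$ with (\ref{Q}) also exists, because ${\rm Res}_{z=0}\,a'da=0$ for $a,a'\in A$.

We recall the Krichever correspondence \cite[\S6]{SW}, \cite{Mul}. Let $\bar J$ be the
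compactified Jacobian \cite{AK} of torsion-free sheaves $\cF$ of rank one and Euler
characteristic zero. Identify the completed stalk of $\cF$ at $\infty$ with $z\C[[z]]$. Then
$U_\cF=H^0(X\setminus\{\infty\},\cF)$ is a point of UGM, and this gives a bijection from $\bar J$
to the gauge classes of $A$-stable points. The big cell corresponds to the open subscheme
\[
\cJ(X)=\{\cF\in\bar J\mid H^0(\cF)=H^1(\cF)=0\},
\]
the affine Jacobian. For non-singular $X$ it is the complement of the theta divisor.

The correspondence holds in families over a finitely generated $\C$-algebra $S$. If
$U\in UGM^\mu(S)$ is $A$-stable, then $\bigoplus_mU\cap z^{1-m}S[[z]]$ is a graded module over
the ring $\bigoplus_mA\cap z^{-m}\C[[z]]$, whose Proj is $X$. Its components are free over $S$ and
commute with base change, so it defines a flat family of sheaves. Conversely, take a flat family in $\cJ(X)$,
twisted from the base so as to be trivial along $\infty$. Cohomology and base change for
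$\cF(m\infty)$ gives a monic basis of $U_\cF$. Thus the $S$-points of $\cJ(X)$ are the gauge classes of
$A$-stable points of $UGM^\emptyset(S)$. The Lie algebra $H^1(X,{\cal O})=V/(A+\C[[z]])$ of
$\Pic^0(X)$ acts by $U\mapsto(1+\varepsilon h)U$. We identify it with $\C^g$ by
$\sum_{j\geq1}h_jz^{-j}\mapsto Bh$.

For non-singular $X$ we also need the following formula \cite{Kr}, \cite[\S9]{SW}, \cite{N3}:
\begin{equation}
\tau(t;U_\cF)=C\exp\Bigl(\ell(t)+\frac12q(t)\Bigr)\theta(\bar At+e_\cF).
\label{krich}
\end{equation}
Here $q$ and $\bar A$ are formed, like $\qh$ and $B$, from the normalized fundamental form and the
normalized holomorphic one forms, and $\cF\mapsto e_\cF$ is an isomorphism from
$\Pic^{g-1}(X)$ to the Jacobian.

With $F$ as in (\ref{fac}), define regular functions on $\cJ(X)$ by
\[
\wp_{ww'}=-\frac{\partial^2\log F}{\partial u_w\partial u_{w'}}(0),\qquad
\wp_{1ww'}=-\frac{\partial^3\log F}{\partial u_1\partial u_w\partial u_{w'}}(0).
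\]

\begin{theorem}\label{allcurves}
For every integral projective curve $X$ with a smooth point $\infty$, the functions $\wp_{ww'}$ and $\wp_{1ww'}$, $w\leq w'$,
define a closed embedding $\cJ(X)\to\C^{g(g+1)}$. In particular, if $X$ is non-singular,
the ring of Abelian functions with poles only on the theta divisor is generated by the second
logarithmic derivatives of $\theta$ and their derivatives in the direction tangent to $X$ at $\infty$.
\end{theorem}
\pf Stability under $A$ is a system of polynomial equations in the $\chi_{ab}$. So the
gauge classes of $A$-stable points are the points of a quotient $R$ of $\C[\chi_{ab}]$. By Lemma \ref{big},
$R$ is generated by the $\pi_{ij}$ and $\pi'_{ij}$. Proposition \ref{factor} with $S=R$ gives
\begin{equation}
\pi_{ij}=\qh_{ij}-\sum_{w,w'}b_{wi}b_{w'j}\wp_{ww'},\qquad
\pi'_{ij}=-\sum_{w,w'}b_{wi}b_{w'j}\wp_{1ww'}.
\label{piwp}
\end{equation}
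Hence $R$ is generated by the $\wp_{ww'}$ and $\wp_{1ww'}$. In particular it is finitely
generated, and so ${\rm Spec}\,R=\cJ(X)$. The last assertion follows by computing $\pi_{ij}$ and
$\pi'_{ij}$ from (\ref{krich}).
\qed

We return to $(n,s)$-curves. The functions $\wp_{ww'}$, $\wp_{1ww'}$ formed with
$F=\sigma_\emptyset$ are homogeneous elements of $R_\emptyset$, a polynomial ring in $ns$ variables of degrees at most
$n+s-1$. We write $\wp_{ww'}(u)$, $\wp_{1ww'}(u)$ for the corresponding logarithmic derivatives of $\sigma(u)$, with the same sign.

The polynomials $[n]$ and $[s]$ are coprime, so $\Q[\alpha,\beta]/([n],[s])$ has dimension $2g$. It is
free, with basis $1$, $\alpha-\beta$, over the quotient of the ring of symmetric polynomials by
$([n],[s])$. Choose a set $I$ of $g$ pairs $(w,w')$ such that the $[w][w']$ form a basis of the latter
quotient. Since $[k]\in([n],[s])$ for positive $k\in H$, all these $w,w'$ are gaps.

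\vskip2mm\noindent
{\bf Example} For $n=2$ one can take $I=\{(1,1),(1,3),\ldots,(1,2g-1)\}$, which gives the classical
generators. For $(n,s)=(3,4)$ one can take $I=\{(1,1),(1,2),(2,2)\}$.

\begin{theorem}\label{unif}
(i) The ring $R_\emptyset$ is freely generated by the $n+s-1$ coefficients $\lambda_{ij}(v)$ of degree less than
$n+s$ and the $2g$ functions $\wp_{ww'}$, $\wp_{1ww'}$, $(w,w')\in I$. In particular each of the other $g$ coefficients $\lambda_{ij}(v)$ is a
polynomial $h_{ij}$ in these generators.

\vskip1mm\noindent(ii) For every $\lambda\in\C^N$, the $g$ equations $h_{ij}=\lambda_{ij}$ define a reduced and
irreducible subscheme of $\C^{2g}$ isomorphic to $\cJ(X_\lambda)$. Let $\Lambda$ be the kernel of
$\exp:\C^g\to\Pic^0(X_\lambda)$. Then
\[
\Phi(u)=\bigl(\wp_{ww'}(u),\wp_{1ww'}(u)\bigr)_{(w,w')\in I}
\]
induces an isomorphism from $\{u\mid\sigma(u)\neq0\}/\Lambda$ onto the dense open set of line bundles in
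$\cJ(X_\lambda)$. Every logarithmic derivative of $\sigma$ of order at least two is a polynomial in these $2g$ functions, and
the $g$ equations generate all polynomial relations among them.

\vskip1mm\noindent(iii) For $\lambda=0$ this ring cannot be generated by fewer than $2g$ elements.
\end{theorem}
\pf (i) Let $v\in(\varepsilon\Q)^{P_\emptyset}$, $\varepsilon^2=0$, be a tangent vector at the origin
on which all $\lambda_{ij}$ and the $2g$ functions vanish. Then $U_v^0$ is stable under $z^{-n}$
and $z^{-s}$. To first order this says
$\chi_{a+n,b}=\chi_{a,b+n}$ and $\chi_{a+s,b}=\chi_{a,b+s}$. So $\chi$ vanishes on the ideal
\[
(\alpha^n-\beta^n,\alpha^s-\beta^s)=(\alpha-\beta)\cdot([n],[s]).
\]
Since $\lambda(v)=0$, we have $\qh=0$ and $b_{wj}=\delta_{wj}$. By (\ref{piwp}) and (\ref{lin}), $\chi$ also vanishes on
$(\alpha-\beta)[w][w']$ and $(\alpha-\beta)^2[w][w']$ for $(w,w')\in I$. By the choice of $I$ it vanishes on
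$(\alpha-\beta)\Q[\alpha,\beta]$, and hence $\chi=0$. The uniqueness in Proposition \ref{nf} (ii) gives
$v=0$.

Thus the linear parts of the $\lambda_{ij}(v)$ and of the $2g$ functions span all linear forms. The
$\lambda_{ij}(v)$ of degree at least $n+s$ have no linear part. There remain $n+s-1+2g=ns$ elements, so their
linear parts form a basis.

(iii) At $\lambda=0$ the $h_{ij}$ have no constant or linear terms. So the Zariski tangent space of
$\cJ(X_0)$ at the origin has dimension $2g$, by the identification made next.

(ii) Proposition \ref{nf} holds over every $S$. Hence $\cJ=\cJ(X_\lambda)$ is the scheme-theoretic fiber of
$v\mapsto\lambda(v)$, and by (i) this is the stated subscheme. The singularities of $X_\lambda$ are planar. By the
theorem of Altman, Iarrobino and Kleiman \cite{AIK}, $\bar J$ is therefore reduced and irreducible of dimension
$g$, and the line bundles form a dense open subset.

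Let $\Omega=\{\sigma\neq0\}\subset\C^g$, a connected open set. For $e\in\Omega$, Corollary \ref{transl} gives a point
$v\in\cJ$ with $\sigma(u+e)=Ce^{\ell(u)}\sigma_\emptyset(u;v)$. Its coordinates are $\Phi(e)$, so we write $v=\Phi(e)$.
The logarithmic derivatives of $\sigma$ at $e$ of order at least two are those of
$\sigma_\emptyset(u;v)$ at $u=0$. Hence they are polynomials in $\Phi(e)$.

The gauge class $\Phi(e)$ is represented by $\tau_e=e^{\qh(t)/2}\sigma(Bt+e)$. For $h=\sum_{j\geq1}h_jz^{-j}$, the derivative of
$\tau_e$ with respect to $e$ in the direction $Bh$ is $\partial_h\tau_e$ plus a linear form in $t$ times $\tau_e$.
By Lemma \ref{fock} (i), (iii), the derivative of $\Phi$ in the direction $Bh$ is therefore the vector field on $\bar J$ generated by $Bh\in H^1(X_\lambda,{\cal O})$.
So $\exp(-e)\otimes\Phi(e)$ is constant on $\Omega$, that is,
\[
\Phi(e)=\exp(e)\otimes\cF\qquad(e\in\Omega)
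\]
for a fixed $\cF\in\bar J$.

Suppose that $Bh$ is tangent to the stabilizer of $\cF$. Then all second logarithmic derivatives of $\sigma$ are
constant in the direction $Bh$. So $\partial_h\tau(t;U^A)$ is $\tau(t;U^A)$ times a polynomial of degree at most one.
By Lemma \ref{fock} (ii), some $a\in h+\C[[z]]$ preserves $z^gA_\lambda$. Then $a\in A_\lambda$, and $Bh=0$ by (\ref{B}).
Thus the orbit of $\cF$ has dimension $g$. It must meet the set of line bundles, so $\cF$ is a line bundle.
Consequently $e\mapsto\exp(e)\otimes\cF$ is an isomorphism $\C^g/\Lambda\to\Pic^{g-1}(X_\lambda)$.

We must still show that $\exp(e)\otimes\cF\notin\cJ$ if $\sigma(e)=0$. For every partition $\mu$,
$s_\mu(u_1,0,\ldots,0)$ is a non-zero multiple of $u_1^{|\mu|}$. By Corollary \ref{transl}, $\sigma$ does not vanish
identically on the line through $e$ in the direction of $u_1$. So $\wp_{11}(u)$ has a double pole at $e$ on that line.
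As $\wp_{11}$ is regular on $\cJ$, the point $\exp(e)\otimes\cF$ is not in $\cJ$.

Finally, $\Phi(\Omega)$ is dense in the reduced scheme $\cJ$. Hence a polynomial vanishing on $\Phi(\Omega)$ lies in the ideal of
the $g$ equations.
\qed

\begin{cor}
If $\lambda(v)=\lambda$, then $\sigma_\mu(u;v)$ is a locally uniform limit of functions
$Ce^{\ell(u)}\sigma(u+e)$ belonging to the same curve $X_\lambda$.
\end{cor}
\pf Translating by a point where $\sigma_\mu\neq0$, we may assume $\mu=\emptyset$ by Corollary \ref{transl}.
Then $v$ is a limit of points $\Phi(e)$, and $\sigma_\emptyset$ is continuous in $(u,v)$.
\qed

\section{Applications to Initial Terms}
Let $X_\lambda$ be non-singular with Jacobian $J$. The initial term of a series in $u$ is its non-zero
homogeneous part with the least value of $\sum w\gamma_w$. Let $J^\mu$ be the set of $e\in J$ such that the initial
term of $\sigma(u+e)$ is a constant multiple of $s_\mu(u)$.

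By (\ref{krich}) and the expression of $\sigma$ by $\theta$, the tau functions of the $U_\cF$ are, up to factors
$Ce^{\ell(t)}$, the functions $e^{\qh(t)/2}\sigma(Bt+e)$, with $e\in J$ depending isomorphically on $\cF$. So the relation
\begin{equation}
\sigma(u+e)=Ce^{\ell(u)}\sigma_\mu(u;v),\qquad\lambda(v)=\lambda,
\label{bij}
\end{equation}
is a bijection between $J$ and the set of all pairs $(\mu,v)$ over $\lambda$. The set $J^\mu$ is locally closed, since it is
defined by the values of $\dim H^0(\cF(m\infty))$. The family $U_v$ gives a family of line bundles. Hence (\ref{bij}) defines
a bijective morphism
\begin{equation}
\{v\in\C^{P_\mu}\mid\lambda(v)=\lambda\}\longrightarrow J^\mu .
\label{fib}
\end{equation}

\begin{theorem}\label{strata}
(i) For every non-singular $X_\lambda$, the Jacobian is the disjoint union of the $J^\mu$ over the $(n,s)$-cores $\mu$.
Every irreducible component of $J^\mu$ has dimension at least $g-\kappa(\mu)$.

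\vskip1mm\noindent(ii) For $\lambda$ in a non-empty Zariski open subset of $\C^N$, $J^\mu$ is non-empty and of pure dimension
$g-\kappa(\mu)$ for every $(n,s)$-core $\mu$. Thus exactly $\frac1{n+s}\binom{n+s}{n}$ Schur functions occur as
initial terms of $\sigma$.
\end{theorem}

Since $\sharp P_\mu-N=g-\kappa(\mu)$, part (i) follows from (\ref{bij}) and (\ref{fib}). Part (ii) follows from
(\ref{fib}), the theorem on the dimension of general fibers, and the next proposition.

\begin{prop}\label{dom}
For every $(n,s)$-core $\mu$ the map $\C^{P_\mu}\to\C^N$, $v\mapsto\lambda(v)$, is dominant.
\end{prop}
\pf {\it Step 1. Reduction to finite subschemes of the plane.}
Let $\Delta'=\Delta_\mu+k$ be the translate for which the largest integer outside $\Delta'$ is $2g-1$.
If some $m\in\Delta'$ were not in $H$, then $2g-1-m\in H$ and so $2g-1\in\Delta'$. Hence $\Delta'\subset H$. Put
\[
D=\{(i,j)\in\Z_{\geq0}^2\mid ni+sj\notin\Delta'\}.
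\]
This is a Young diagram, and
\begin{equation}
n(i+1)+s(j+1)<ns\qquad\hbox{for }(i,j)\in D.
\label{tri}
\end{equation}
If $D$ is empty, then $\mu=\mu(n,s)$ and Theorem \ref{main} (iv) applies. So we assume $D\neq\emptyset$.

In the Hilbert scheme of $\sharp D$ points in $\C^2$ consider the subschemes $Z$ for which the
$x^iy^j$, $(i,j)\in D$, form a basis of ${\cal O}_Z$. They form a smooth affine open set \cite{H}. Its ring is generated by the
coefficients in the expansions
\[
x^py^q=\sum_{(i,j)\in D}C^{pq}_{ij}\,x^iy^j\quad\hbox{in }{\cal O}_Z ,
\]
and is graded by $\deg C^{pq}_{ij}=n(p-i)+s(q-j)$. By (\ref{tri}) this degree is zero only if $(p,q)=(i,j)$.
Let $\cG$ be the zero scheme of the homogeneous elements of negative degree. It is the
Bia{\l}ynicki-Birula cell of the monomial subscheme with diagram $D$, hence smooth \cite{BB}. Its points are the $Z$ on which every monomial outside $D$ is
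a combination of monomials in $D$ of smaller weight.

Suppose that $Z\in\cG$ and that $f_\lambda$ vanishes on $Z$. The ideal of $Z$ in $A_\lambda$ contains a monic element of every order in $\Delta'$. These elements span it, because the
monomials in $D$ are independent modulo the ideal. Multiplied by $z^k$, the ideal is an $A_\lambda$-stable point of
$UGM^\mu(\C)$. By Proposition \ref{nf}, $\lambda$ is in the image. It therefore suffices to find such a $Z$ for all $\lambda$ in
some non-empty open set of the classical topology.

\vskip2mm\noindent
{\it Step 2. A criterion.}
Near a reduced $Z$ the coordinates $(x_P,y_P)$ of the points $P\in Z$ are local coordinates on the Hilbert scheme.
The Poisson structure $\sum_P\partial_{x_P}\wedge\partial_{y_P}$ extends regularly to the whole Hilbert scheme
\cite{Be1}, and it lowers degrees by $n+s$. So the bracket of two elements of negative degree has negative degree and vanishes on $\cG$.
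Thus the conormal space of $\cG$ at $Z$ is isotropic. If all points of $Z$ are real, this space is also stable under complex
conjugation, since the $C^{pq}_{ij}$ are rational functions over $\Q$.

Let $Z\in\cG$ be reduced with real points. Suppose that $f=f_{\lambda^0}$ vanishes on $Z$ and
\begin{equation}
{\rm Im}\bigl(f_y(P)\overline{f_x(P)}\bigr)>0\qquad\hbox{for all }P\in Z.
\label{pos}
\end{equation}
If $\sum_P\epsilon_P\bigl(f_x(P)dx_P+f_y(P)dy_P\bigr)$ is conormal to $\cG$, then its bracket with its conjugate vanishes:
\[
\sum_P|\epsilon_P|^2\,{\rm Im}\bigl(f_y(P)\overline{f_x(P)}\bigr)=0 .
\]
So all $\epsilon_P$ are zero. Hence the map $\cG\to\C^{\sharp D}$, $Z'\mapsto(f(P))_{P\in Z'}$, is a submersion at $Z$.
By the implicit function theorem, every $f_\lambda$ with $\lambda$ near $\lambda^0$ vanishes on some $Z'\in\cG$. It remains to
construct $Z$ and $f$ satisfying (\ref{pos}).

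\vskip2mm\noindent
{\it Step 3. Construction.}
For a large real number $T$ put
\[
Z=\{(T^i,T^j)\mid(i,j)\in D\},\qquad E_p(x)=\prod_{0\leq i<p}(1-x/T^i).
\]
For $(p,q)\notin D$ the product $E_p(x)E_q(y)$ vanishes on $Z$. It is a non-zero multiple of $x^py^q$ plus monomials properly
dividing it. By induction on the weight, $Z\in\cG$.

Let $p_j$ be the length of the $j$-th row of $D$ and $q_i$ that of the $i$-th column, with indices starting at $0$. Summing over the non-empty rows and columns, put
\begin{align*}
G={}&\sum_j(j+1)E_{p_j}(x)\bigl(E_j(y)-E_{j+1}(y)\bigr)\\
&+\sqrt{-1}\,\sum_i(i+1)\bigl(E_i(x)-E_{i+1}(x)\bigr)E_{q_i}(y).
\end{align*}
Thus $G=\sum\gamma_{pq}E_p(x)E_q(y)$ with coefficients independent of $T$. Only pairs $(p,q)\notin D$ occur, and they satisfy $np+sq<ns$ by (\ref{tri}).
For $(i,j)\in D$ we have
\[
\sum_p\gamma_{pj}=1,\qquad\sum_q\gamma_{iq}=\sqrt{-1}.
\]
We evaluate $G_x$ at $(T^i,T^j)$. Only terms with $q\leq j$ contribute, and these have $p>i$. As $T\to\infty$,
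\[
\frac{T^iE_p'(T^i)}{E_i(T^i)}\to-1\quad(p>i),\qquad
\frac{E_q(T^j)}{E_j(T^j)}\to0\quad(q<j).
\]
The same applies with $x$ and $y$ interchanged. Therefore, at $(T^i,T^j)$,
\[
\frac{T^iG_x}{E_i(T^i)E_j(T^j)}\to-1,\qquad
\frac{T^jG_y}{E_i(T^i)E_j(T^j)}\to-\sqrt{-1}.
\]
The denominators are real, so $G$ satisfies (\ref{pos}) for large $T$. Fix such a $T$ and put
\[
f=\prod_{0\leq j<n}(y-T^j)-\prod_{0\leq i<s}(x-T^i)+KG .
\]
This polynomial is of the form (\ref{curve}) and vanishes on $Z$. For large real $K$ it satisfies (\ref{pos}).
\qed

\noindent
{\bf Remark} Theorems \ref{main} and \ref{unif} hold for all values of $\lambda$, whereas Theorem \ref{strata} (ii) is proved
for general $\lambda$ only. We have not decided whether it holds on every non-singular $(n,s)$-curve.

\begin{thebibliography}{99}
\bibitem{ACL} D. Agostini, T. \"O. \c{C}elik and J. B. Little, On algebraic theta divisors and rational solutions of the KP equation, arXiv:2112.03147.
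\bibitem{AIK} A. Altman, A. Iarrobino and S. Kleiman, Irreducibility of the compactified Jacobian, in {\it Real and Complex Singularities} (Oslo 1976), Sijthoff and Noordhoff, 1977, 1--12.
\bibitem{AK} A. Altman and S. Kleiman, Compactifying the Picard scheme, Adv. Math. 35 (1980), 50--112.
\bibitem{An} J. Anderson, Partitions which are simultaneously $t_1$- and $t_2$-core, Discrete Math. 248 (2002), 237--243.
\bibitem{AHJ} D. Armstrong, C. Hanusa and B. Jones, Results and conjectures on simultaneous core partitions, European J. Combin. 41 (2014), 205--220.
\bibitem{A} T. Ayano, Hurwitz integrality of the power series expansion of the sigma function for a telescopic curve, arXiv:2208.10079.
\bibitem{AN} T. Ayano and A. Nakayashiki, On addition formulae for sigma functions of telescopic curves, SIGMA 9 (2013), 046.
\bibitem{Be1} A. Beauville, Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle, J. Differential Geom. 18 (1983), 755--782.
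\bibitem{Be2} A. Beauville, Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables, Acta Math. 164 (1990), 211--235.
\bibitem{BZB} D. Ben-Zvi and I. Biswas, Opers and theta functions, arXiv:math/0204301.
\bibitem{Ber} J. Bernatska, Abelian function fields on Jacobian varieties, arXiv:2412.05455.
\bibitem{BEN} J. Bernatska, V. Enolski and A. Nakayashiki, Sato Grassmannian and degenerate sigma function, Comm. Math. Phys. 374 (2020), 627--660.
\bibitem{BB} A. Bia{\l}ynicki-Birula, Some theorems on actions of algebraic groups, Ann. of Math. 98 (1973), 480--497.
\bibitem{BEL1} V. M. Buchstaber, V. Z. Enolski and D. V. Leykin, Kleinian functions, hyperelliptic Jacobians and applications, Rev. Math. Math. Phys. 10 (1997), no. 2.
\bibitem{BEL2} V. M. Buchstaber, V. Z. Enolski and D. V. Leykin, Rational analogs of Abelian functions, Funct. Anal. Appl. 33 (1999), 83--94.
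\bibitem{BEL3} V. M. Buchstaber, V. Z. Enolski and D. V. Leykin, Uniformization of Jacobi varieties of trigonal curves and nonlinear differential equations, Funct. Anal. Appl. 34 (2000), 159--171.
\bibitem{D} L. A. Dickey, {\it Soliton Equations and Hamiltonian Systems}, 2nd ed., World Scientific, 2003.
\bibitem{EEG} J. C. Eilbeck, V. Z. Enolski and J. Gibbons, Sigma, tau and Abelian functions of algebraic curves, arXiv:1006.5219.
\bibitem{EH} V. Enolski and J. Harnad, Schur function expansions of KP tau functions associated to algebraic curves, arXiv:1012.3152.
\bibitem{GM} E. Gorsky and M. Mazin, Compactified Jacobians and $q,t$-Catalan numbers, II, arXiv:1204.5448.
\bibitem{H} M. Haiman, $t,q$-Catalan numbers and the Hilbert scheme, Discrete Math. 193 (1998), 201--224.
\bibitem{IVY} R. Inoue, P. Vanhaecke and T. Yamazaki, Singular fiber of the Mumford system and rational solutions to the KdV hierarchy, arXiv:0806.2362.
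\bibitem{KR} V. G. Kac and A. K. Raina, {\it Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras}, World Scientific, 1987.
\bibitem{KS} V. Kac and A. Schwarz, Geometric interpretation of the partition function of 2D gravity, Phys. Lett. B 257 (1991), 329--334.
\bibitem{Kr} I. M. Krichever, Methods of algebraic geometry in the theory of non-linear equations, Russian Math. Surveys 32 (1977), no. 6, 185--213.
\bibitem{LV} H. Larson and S. Vemulapalli, Brill--Noether theory of smooth curves in the plane and on Hirzebruch surfaces, arXiv:2408.12678.
\bibitem{LS} G. Lusztig and J. M. Smelt, Fixed point varieties on the space of lattices, Bull. London Math. Soc. 23 (1991), 213--218.
\bibitem{Mul} M. Mulase, Category of vector bundles on algebraic curves and infinite dimensional Grassmannians, Internat. J. Math. 1 (1990), 293--342.
\bibitem{M} D. Mumford, {\it Tata Lectures on Theta II}, Birkh\"auser, 1984.
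\bibitem{N1} A. Nakayashiki, On algebraic expressions of sigma functions for $(n,s)$ curves, Asian J. Math. 14 (2010), 175--212.
\bibitem{N2} A. Nakayashiki, Sigma function as a tau function, Int. Math. Res. Not. 2010, 373--394; arXiv:0904.0846.
\bibitem{N3} A. Nakayashiki, Tau function approach to theta functions, arXiv:1504.01186.
\bibitem{O} Y. \^Onishi, Hurwitz integrality of power series expansion of the sigma function for a plane curve, arXiv:1510.03002.
\bibitem{P} J. Piontkowski, Topology of the compactified Jacobians of singular curves, Math. Z. 255 (2007), 195--226.
\bibitem{S} M. Sato and Y. Sato, Soliton equations as dynamical systems on infinite dimensional Grassmann manifold, in {\it Nonlinear Partial Differential Equations in Applied Science}, North-Holland, 1983, 259--271.
\bibitem{SW} G. Segal and G. Wilson, Loop groups and equations of KdV type, Publ. Math. IH\'ES 61 (1985), 5--65.
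\end{thebibliography}

\end{document}
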